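# Sparse regression with mean-shift outliers: a linearly convergent algorithm and the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sparse regression model of Katayama and Fujisawa, in which a fraction ε of the responses is shifted by amounts that may depend arbitrarily on the design. We give a linearly convergent algorithm that is consistent for a small fixed ε. It needs no assumption on the size of the outliers or of the coefficients, and it allows an unknown sub-Gaussian noise law. For Gaussian designs we determine the minimax rate. We also find the order of the smallest outlier size at which the outlier-free rate is attainable.

## 1. Model and previous results

We observe $X\in\mathbb R^{n\times p}$, with rows $x_i^\top$, and
$$y=X\beta^*+\gamma+\xi,\qquad \|\beta^*\|_0\le s,\qquad \|\gamma\|_0\le\varepsilon n .$$
Every nonzero $\gamma_i$ satisfies $|\gamma_i|\ge a$. The case $a=0$ imposes no restriction. The $\xi_i$ are i.i.d., independent of $(X,\gamma)$, and satisfy $\mathbb Ee^{t\xi_i}\le e^{t^2/2}$ for all real $t$.

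This is the model of Katayama and Fujisawa [KF], with their noise parameter scaled to one. Our $\gamma$ is their $\sqrt n\gamma^*$. Both the positions and the values of the outliers may depend on $X$ and $\beta^*$. Put
$$d=s\log(ep/s),\qquad r=\sqrt{d/n},\qquad L=\log(e+\varepsilon/r).$$
Thus $r$ is the outlier-free minimax rate, and $re^L=er+\varepsilon$.

**The theorem we improve.** Theorem 1 and Corollary 1 of [KF] show that an alternating algorithm converges geometrically to an error of order $\sqrt{s\log p/n}$. With their pilot estimator and $g=\varepsilon n$, they assume
$$(s+g)^2=o(n),\qquad \min_{\beta_j^*\ne0}|\beta^*_j|\gtrsim1,\qquad a\gtrsim\sqrt{(s+g)\log(n\vee p)}. \tag{1}$$

**Later bounds for regression.** Without a condition on $a$, convex methods attain $r+\varepsilon$ up to logarithmic factors [DT]. This was sharpened to $r+\varepsilon\log(1/\varepsilon)$ [Th, MNW] and to $r+\varepsilon\sqrt{\log(1/\varepsilon)}$ [SF]. Regression depth, which is not efficiently computable, attains $r+\varepsilon$ under Huber contamination [Ga].

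None of these bounds tends to zero for fixed $\varepsilon$. If $\gamma$ may depend on the noise, an error of order $\varepsilon$ is unavoidable [DGKPX]. Consistency is known when $\gamma$ is independent of $X$ [BJKK].

Diakonikolas, Gao, Kane, Pensia and Xie [DGKPX] obtained the minimax rate $\sqrt{p/n}+\varepsilon/\sqrt{\log(e+n\varepsilon^2/p)}$ in an incomparable, non-sparse model. There the outliers have arbitrary conditional laws, but their positions are independent of $X$. Their estimator is inefficient, and they prove statistical-query lower bounds against attaining $o(\varepsilon)$ in that model.

**Location models.** For a one-dimensional mean with Gaussian noise and $\varepsilon\le1/4$, Kotekal and Gao [KG] found the minimax rate $n^{-1/2}+\varepsilon/\sqrt{\log(e+n\varepsilon^2)}$ under mean shifts. Multivariate means and other known noise laws are treated in [DIKP, DIKL, KKLZ].

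## 2. Results

Write $\|\cdot\|$ for the Euclidean norm, $\langle w,z\rangle_n=w^\top z/n$ and $\|w\|_n^2=\langle w,w\rangle_n$. The vector $w_I$ equals $w$ on $I$ and zero elsewhere. Let $\Pi=I_n-\mathbf 1\mathbf 1^\top/n$. If the noise is symmetric, one may instead take $\Pi=I_n$, which allows an intercept column.

Fix $0<\kappa\le1$ and $0<\theta\le\kappa/100$. Set $k=\min(p,\lceil36s/\kappa^2\rceil)$ and $u=\min(p,3k)$.

**Condition (D).** For every $u$-sparse unit vector $v$ and every set $I$ with $|I|\le\theta n$,
$$\|\Pi Xv\|_n^2\ge\kappa,\qquad \|Xv\|_n\le1,\qquad \|(Xv)_I\|_n^2\le\kappa/100 .$$

Up to scaling and centring, these are bounds on the restricted eigenvalues $\delta_{\min}$ and $\delta_{\max}$ of [KF]. Define
$$\bar\varepsilon=\varepsilon+\sqrt\varepsilon\,\max\{\|(Xv)_I\|_n:\ \|v\|=1,\ \|v\|_0\le u,\ |I|\le\varepsilon n\}\le2\sqrt\varepsilon .$$
A rescaled Gaussian design satisfies (D) with $\bar\varepsilon\lesssim r+\varepsilon\sqrt{\log(e/\varepsilon)}$; see Section 5.1.

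**Theorem 1 (fixed design).** There are $c,C>0$ and $\rho<1$, depending only on $\kappa,\theta$, such that the following holds. Assume (D) and $r+\varepsilon\le c$. Let $\Lambda$ be one of

- (a) $\Lambda=L^{-1/2}$;
- (b) $\Lambda=e^{-a^2/18}$;
- (c) $\Lambda=L^{-1/2}e^{-a\sqrt L/36}$, provided $\xi_i\sim N(0,1)$.

With probability at least $1-e^{-8d}$, both statements below hold.

1. For every $k$-sparse starting point $\beta^0$ and every input $R\ge\max(1,\|\beta^0-\beta^*\|)$, the algorithm of Section 3 satisfies
$$\|\beta^t-\beta^*\|\le C\rho^tR+C(r+\bar\varepsilon\Lambda)\qquad\text{for all }t\ge0. \tag{2}$$
2. A further minimisation step gives an estimator with
$$\|\hat\beta-\beta^*\|\le C(r+\varepsilon\Lambda). \tag{3}$$

For the next theorem, let $x_i\sim N(0,I_p)$ be i.i.d. and $\xi_i\sim N(0,1)$. Let $\mathfrak R(a)$ be the infimum of those $h$ for which some estimator satisfies $\mathbb P(\|\hat\beta-\beta^*\|>h)\le1/10$ for all admissible $\beta^*$ and $\gamma$.

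**Theorem 2 (minimax rates).** There are absolute constants $c,C>0$ such that the following hold when $\varepsilon>0$ and $r+\varepsilon\le c$.

(i) With no restriction on the size of the outliers,
$$\mathfrak R(0)\asymp r+\frac{\varepsilon}{\sqrt L}\asymp\sqrt{\frac{s\log(ep/s)}n}+\frac{\varepsilon}{\sqrt{\log\big(e+\frac{n\varepsilon^2}{s\log(ep/s)}\big)}}.$$

(ii) For all $a\ge0$,
$$c\Big(r+\frac\varepsilon Le^{-Ca\sqrt L}\Big)\le\mathfrak R(a)\le C\Big(r+\frac{\varepsilon}{\sqrt L}e^{-a\sqrt L/36}\Big).$$

(iii) If $\varepsilon,a>0$ are fixed and $d/n\to0$, then
$$\mathfrak R(a)=\exp\big\{-(1+o(1))\,a\sqrt{\log(n/d)}\big\},$$
and the iterative algorithm attains this rate.

### What is new

- **The conclusion of [KF] holds without (1).** Case (b) gives geometric convergence to the rate $r$ with a constant fraction of outliers, with $d\le cn$, and with no lower bound on the coefficients. It suffices that $a\ge\sqrt{18\log(e+\bar\varepsilon/r)}$, which is $O(\sqrt{\log n})$.
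- **The best polynomial-time bound improves.** For Gaussian designs and $a=0$, (2) gives $r+\varepsilon\sqrt{\log(e/\varepsilon)/L}$. The contamination term gains a factor $\sqrt L$. For fixed $\varepsilon$ the error tends to zero at the optimal rate. To my knowledge, no consistent estimator was known in this setting.
- **The minimax rate is determined.** It is $o(r+\varepsilon)$ whenever $\varepsilon/r\to\infty$. Case (a) does not use the noise law, so the rate is the same when that law is an unknown sub-Gaussian one.
- **The critical outlier size has order $\sqrt L$.** When $\varepsilon/r\to\infty$, the rate $r$ is attainable for $a\ge\sqrt{18L}$, by (3). It is unattainable for $a\le c'\sqrt L$ with $c'$ small, by (ii).

**Scope.** Our algorithm differs from that of [KF], and (D) replaces their design conditions. It uses $s,\varepsilon,\kappa,\theta$ and the sub-Gaussian parameter, and in cases (b) and (c) also $a$. The extra step behind (3) is not claimed to be efficient. For Gaussian designs it only removes a factor $\sqrt{\log(e/\varepsilon)}$.

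**Borrowed ideas.** The use of high frequencies against mean shifts comes from [CJ, KG]. Hard thresholding with enlarged sparsity comes from [JTK]. Section 4.4 uses the continuous Dolph–Chebyshev window. The lower bounds use the duality between moment matching and polynomial approximation, as in [WY, CDRV].

## 3. The algorithm

Let $\varphi(\omega)=\mathbb Ee^{\mathrm i\omega\xi_1}$. This function is unknown and may have zeros. However, every dyadic interval contains a usable frequency.

**Lemma 1.** There is an absolute constant $C_0\ge1$ such that $\max_{[\Omega,2\Omega]}|\varphi|\ge e^{-C_0\Omega^2}$ for every $\Omega>0$.

*Proof.* The function $\varphi$ is entire, $\varphi(0)=1$ and $|\varphi(z)|\le e^{|z|^2/2}$. In the domain $\{|z|<3\}\setminus[1,2]$, let $\alpha>0$ be the harmonic measure of the slit $[1,2]$ seen from $0$. The two-constants theorem [Ra], applied to the subharmonic function $\log|\varphi(\Omega z)|$, gives
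$$0\le\alpha\log\max_{[\Omega,2\Omega]}|\varphi|+\tfrac92\Omega^2. \qquad\blacksquare$$

Let $H_k$ keep the $k$ coordinates of largest modulus. A *step with score* $\psi:\mathbb R\to\mathbb R$, applied coordinatewise, is
$$\beta^+=H_k\Big(\beta+\frac1nX^\top\Pi\,\psi(y-X\beta)\Big). \tag{4}$$
For $j\ge0$ put
$$\Omega_j=2^{-j}\sqrt{\frac{L}{4C_0}},\qquad B_j=4e^{C_0\Omega_j^2},\qquad \mathcal G_j=\Big\{\Omega_j+\frac{2l}{B_j}:l=0,1,\dots\Big\}\cap[\Omega_j,2\Omega_j].$$
A *level-$j$ step* from $\beta$ computes
$$\hat\varphi(\omega)=\frac1n\sum_ie^{\mathrm i\omega(y_i-x_i^\top\beta)},\qquad\omega\in\mathcal G_j .$$
If $\Pi=I_n$, replace $\hat\varphi$ by its real part. The step selects $\omega\in\mathcal G_j$ maximising $|\hat\varphi(\omega)|$ and applies (4) with
$$\psi(z)=\operatorname{Im}\frac{e^{\mathrm i\omega z}}{\omega\,\hat\varphi(\omega)} . \tag{5}$$
Since $|\mathcal G_j|\lesssim e^L\lesssim\sqrt n$, a step costs $O(np+n^{3/2})$ operations.

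Set $c_0=\sqrt{\theta/2}$ and $c_1=c_0\kappa/160$. Let $T_0$ be the least integer with $(1-\kappa/2)^{T_0}\le1/4$. Let $J\ge0$ be the least integer with $c_1/\Omega_J\ge R$.

**Algorithm.** Perform $T_0$ steps at each of the levels $J,J-1,\dots,1$, then continue at level $0$. In cases (b) and (c), switch after a constant number of level-$0$ steps to the score specified in Section 4.4.

**A valid $R$ can be computed from the data.** Let $G=\operatorname{supp}\gamma$. By (D),
$$\sqrt{0.99\kappa}\,\|\beta^*\|\le\|(X\beta^*)_{G^c}\|_n\le\|y\|_n+\|\xi\|_n .$$
Since $\mathbb Ee^{\xi_1^2/4}\le\sqrt2$, we have $\|\xi\|_n\le2$ except with probability $e^{-n/2}\le e^{-10d}$. So for $\beta^0=0$ we may take $R=2\kappa^{-1/2}(\|y\|_n+2)$. This choice is used for (3).

## 4. Proof of Theorem 1

Condition on $(X,\gamma)$. Constants $C$ may depend on $\kappa,\theta$. We take $c$ sufficiently small, and in particular $\varepsilon\le\theta/2$.

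### 4.1 Uniform control of the noise

For each coordinate subspace of dimension $u$, take a minimal $(\kappa/10)$-net of its unit sphere. Let $\mathcal N$ be the union of these nets, so that $\log|\mathcal N|\le Cd$. Let $\operatorname{clip}$ truncate each coordinate at $\pm\theta^{-1/2}$, and put
$$\mathcal W=\{\Pi Xv,\ \Pi\operatorname{clip}(Xv):v\in\mathcal N\}.$$

Let $v$ be any $u$-sparse unit vector, and let $w$ be $\Pi Xv$ or $\Pi\operatorname{clip}(Xv)$. Centring changes each coordinate by at most $1$. Hence (D) gives
$$\|w\|_n\le1,\qquad \|w_I\|_n\le\frac{\sqrt\kappa}5\ \ (|I|\le\theta n),\qquad\frac1n\sum_{i\in G}|w_i|\le\bar\varepsilon. \tag{6}$$
For the clipped vectors, the last sum is also at most $2\varepsilon/\sqrt\theta$.

For a Lipschitz function $f$, let $\bar f(t)=\mathbb Ef(t+\xi')$, where $\xi'$ is a fresh noise variable and $f$ is held fixed. Define
$$Z_f(w,\Delta)=\frac1n\sum_iw_i\big\{f(\gamma_i-x_i^\top\Delta+\xi_i)-\bar f(\gamma_i-x_i^\top\Delta)\big\}.$$

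**Lemma 2.** Let $f:\mathbb R\to\mathbb C$ be deterministic and $1$-Lipschitz, and let $\ell\ge1$. With probability at least $1-e^{-\ell d}$,
$$B|Z_f(w,\Delta)|\le\frac\kappa8\|\Delta\|+CBr\sqrt{\ell+\log B}$$
for all $w\in\mathcal W\cup\{\mathbf 1\}$, all $u$-sparse $\Delta$ and all $B\ge1$.

*Proof.* The terms in braces are independent, centred, and bounded in modulus by $|\xi_i|+1$. For fixed $w$ and $\Delta$, Hoeffding's inequality for sub-Gaussian variables gives $\mathbb P(|Z_f|>C\sqrt{x/n})\le4e^{-x}$.

For each $j\ge1$, take an $r$-net of the ball of radius $2^jr$ in each coordinate subspace of dimension $u$. These nets have at most $e^{Cdj}$ points in total. Apply a union bound with $x=C'd(\ell+j)$. With the stated probability, $|Z_f|\le Cr\sqrt{\ell+j}$ for all $j$, all $w$ and all points of the $j$th nets.

Moving $\Delta$ by at most $r$ within a subspace changes $Z_f$ by at most $2r$. Therefore
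$$|Z_f(w,\Delta)|\le Cr\sqrt{\ell+\log(1+\|\Delta\|/r)} .$$
Since $\log(1+x)\le\log B+x/B$, we get
$$B|Z_f|\le CBr\sqrt{\ell+\log B}+C\sqrt{Br\|\Delta\|}.$$
The last term is at most $\kappa\|\Delta\|/8+C'Br$. ∎

### 4.2 A deterministic lemma

For a score $\psi$, put $m(t)=\bar\psi(t)-\bar\psi(0)$. Call $\psi$ *$(\tau,b,\nu)$-good* if:

- **(S1)** $|m(t)|\le2|t|$ for all $t$, and $|m(t)-t|\le\kappa|t|/20$ for $|t|\le\tau$;
- **(S2)** $|m(x+t)|\le b+2|t|$ for all $t$ and all $|x|\ge a$;
- **(S3)** $|Z_\psi(w,\Delta)|\le\kappa\|\Delta\|/8+\nu$ for all $w\in\mathcal W$ and all $u$-sparse $\Delta$.

When $\Pi=I_n$ we also require $\bar\psi(0)=0$. In that case the noise is symmetric and all our scores are odd, so this is automatic. The definition concerns the realised sample, so $\psi$ may depend on the data.

**Lemma 3.** Let $\psi$ be $(\tau,b,\nu)$-good.

(i) If $\beta$ is $k$-sparse and $\|\beta-\beta^*\|\le c_0\tau$, then (4) satisfies
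$$\|\beta^+-\beta^*\|\le(1-\kappa/2)\|\beta-\beta^*\|+2(\nu+b\bar\varepsilon).$$

(ii) Suppose $\|\tilde\beta-\beta^*\|\le c_0\tau/2$. Let $\hat\beta$ minimise
$$Q(\beta)=\max_{v\in\mathcal N}\big|\langle\Pi\operatorname{clip}(Xv),\psi(y-X\beta)\rangle_n\big|$$
over the $s$-sparse $\beta$ with $\|\beta-\tilde\beta\|\le c_0\tau/2$. Then $\|\hat\beta-\beta^*\|\le C(\nu+b\varepsilon)$.

*Proof.* Let $\Delta=\beta-\beta^*$ be $u$-sparse with $\|\Delta\|\le c_0\tau$, and put $t_i=-x_i^\top\Delta$. The set $I=G\cup\{i:|t_i|>\tau\}$ has at most $\varepsilon n+c_0^2n\le\theta n$ elements. By (S1) and (S2),
$$|m(\gamma_i+t_i)-t_i|\le\frac\kappa{20}|t_i|+3|t_i|1_{i\in I}+b1_{i\in G}.$$
The constant $\bar\psi(0)$ contributes nothing to an inner product with $w\in\mathcal W$. Use Cauchy–Schwarz, (D), (6) and (S3). Since $\frac1{20}+\frac3{50}+\frac18\le\frac14$,
$$\big|\langle w,\psi(y-X\beta)+X\Delta\rangle_n\big|\le\frac\kappa4\|\Delta\|+\nu+\frac bn\sum_{i\in G}|w_i|\qquad(w\in\mathcal W). \tag{7}$$

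(i) Let $z$ be the argument of $H_k$ in (4). Let $S=\operatorname{supp}\beta^*$, and let $S'$ be the $k$ retained coordinates. Choose $U\supseteq S\cup S'\cup\operatorname{supp}\beta$ with $|U|=u$. We have
$$z-\beta^*=\Big(I_p-\frac{X^\top\Pi X}n\Big)\Delta+\frac1nX^\top\Pi\big(\psi(y-X\beta)+X\Delta\big).$$
Restricted to $U$, the first term has norm at most $(1-\kappa)\|\Delta\|$. The norm of the second is at most $10/9$ times its largest inner product with a net vector supported in $U$. By (6) and (7),
$$\|(z-\beta^*)_U\|\le(1-2\kappa/3)\|\Delta\|+\tfrac{10}9(\nu+b\bar\varepsilon).$$
If $k=p$, we are done. Otherwise, discarded coordinates are no larger than retained ones, so
$$\|z_{S\setminus S'}\|^2\le\frac{|S\setminus S'|}{|S'\setminus S|}\|z_{S'\setminus S}\|^2\le\frac sk\|(z-\beta^*)_U\|^2 .$$
Hence
$$\|\beta^+-\beta^*\|\le\|(z-\beta^*)_{S\cup S'}\|+\|z_{S\setminus S'}\|\le(1+\kappa/6)\|(z-\beta^*)_U\|,$$
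which proves (i).

(ii) Put $e_0=\nu+2b\varepsilon/\sqrt\theta$. The vector $\beta^*$ is feasible, so (7) gives $Q(\hat\beta)\le Q(\beta^*)\le e_0$.

Suppose $\Delta=\hat\beta-\beta^*\neq0$. Choose $v\in\mathcal N$ within $\kappa/10$ of $\Delta/\|\Delta\|$, in the same coordinate subspace, and let $w=\Pi\operatorname{clip}(Xv)$. By (7),
$$\langle w,X\Delta\rangle_n\le2e_0+\kappa\|\Delta\|/4 .$$
Clipping changes at most $\theta n$ coordinates of $Xv$. So (D) and (6) give
$$\langle w,X\Delta\rangle_n=\langle Xv,\Pi X\Delta\rangle_n+\langle\operatorname{clip}(Xv)-Xv,\Pi X\Delta\rangle_n\ge\Big(\kappa-\frac\kappa{10}-\frac\kappa{50}\Big)\|\Delta\| .$$
Thus $\|\Delta\|\le4e_0/\kappa$. ∎

### 4.3 Case (a)

For each $j\ge0$ and $\omega\in\mathcal G_j$, apply Lemma 2 to $f_\omega(z)=e^{\mathrm i\omega z}/\omega$ with $\ell_j=10+j+\log|\mathcal G_j|$. The total failure probability is at most $2e^{-10d}$. We work outside this failure event.

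Put $\nu_j=CB_jr\sqrt{\ell_j+\log B_j}$, with $C$ from Lemma 2. Since $B_j\le4e^{L/4}$ and $\ell_j+\log B_j\le C(j+L)$,
$$\Omega_j\nu_j\le C2^{-j}\sqrt{L(j+L)}\,e^{L/4}r\le Ce^Lr\le C(r+\varepsilon). \tag{8}$$
Also $|\varphi'|\le\mathbb E|\xi_1|\le1$, so Lemma 1 gives $\Phi_j:=\max_{\mathcal G_j}|\varphi|\ge2/B_j$.

Consider a level-$j$ step from a point with $\|\Delta\|\le c_1/\Omega_j$. Before any real part is taken,
$$\hat\varphi(\omega)=\varphi(\omega)\,\frac1n\sum_ie^{\mathrm i\omega(\gamma_i-x_i^\top\Delta)}+\omega Z_{f_\omega}(\mathbf 1,\Delta).$$
For every $\omega\in\mathcal G_j$, therefore,
$$|\hat\varphi(\omega)-\varphi(\omega)|\le\Phi_j(2\varepsilon+2\Omega_j\|\Delta\|)+\frac{2\Omega_j}{B_j}(\|\Delta\|+\nu_j)\le\Phi_j(2\varepsilon+3c_1+\Omega_j\nu_j)\le\frac{\kappa\Phi_j}{80}.$$
In the symmetric case $\varphi$ is real, so taking the real part preserves this bound. At the selected frequency it follows that
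$$|\hat\varphi(\omega)|\ge\frac{\Phi_j}2\ge\frac1{B_j},\qquad \zeta:=\frac{\varphi(\omega)}{\hat\varphi(\omega)}\ \text{ satisfies }\ |\zeta-1|\le\frac\kappa{40}.$$

For the score (5), $m(t)=\operatorname{Im}\{\zeta(e^{\mathrm i\omega t}-1)\}/\omega$. Thus
$$|m|\le\frac4{\Omega_j},\qquad|m'|\le2,\qquad|m'(t)-1|\le\frac\kappa{40}+4\Omega_j|t|,\qquad|Z_\psi|\le B_j|Z_{f_\omega}| .$$
So $\psi$ is $(\tau_j,4/\Omega_j,\nu_j)$-good with $\tau_j=\kappa/(160\Omega_j)$. Note that $c_0\tau_j=c_1/\Omega_j$. Lemma 3(i) and (8) give
$$\|\beta^+-\beta^*\|\le(1-\kappa/2)\|\Delta\|+C(r+\bar\varepsilon)/\Omega_j. \tag{9}$$

For small $c$, the last term is at most $\kappa c_1/(8\Omega_j)$. The iterates at level $j$ then stay within $c_1/\Omega_j$ of $\beta^*$. After $T_0$ steps the error is at most $c_1/(2\Omega_j)=c_1/\Omega_{j-1}$, which is what the next level requires.

The induction starts at level $J$, and $c_1/\Omega_J\le CR$. So the error at time $t\le JT_0$ is at most $CR\,2^{-t/T_0}$. Iterating (9) at level $0$, where $\Omega_0\asymp\sqrt L$, proves (2) with $\rho=\max(2^{-1/T_0},1-\kappa/2)$.

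Put $\tau_*=\kappa/(80\sqrt L)\le\tau_0$. By (9), if $c$ is small, a constant number of level-$0$ steps yields an iterate $\tilde\beta$ with
$$\|\tilde\beta-\beta^*\|\le c_0\tau_*/2. \tag{10}$$
Lemma 3(ii), with the score (5) computed at $\tilde\beta$, proves (3).

### 4.4 Cases (b) and (c)

Switch at $\tilde\beta$ to a fixed $(\tau,b,\nu)$-good score such that
$$\tau\ge\tau_*,\qquad\nu+b\bar\varepsilon\le\kappa c_0\tau/4. \tag{11}$$
By Lemma 3(i), the iterates remain within $c_0\tau$ of $\beta^*$. Since $\tau_*\le CR2^{-J}$, Lemma 3 and (10) give
$$\|\beta^t-\beta^*\|\le C\rho^tR+C(\nu+b\bar\varepsilon),\qquad\|\hat\beta-\beta^*\|\le C(\nu+b\varepsilon). \tag{12}$$
It remains to construct the scores. For each we use Lemma 2 once more, with $\ell=10$. The total failure probability is then at most $4e^{-10d}\le e^{-8d}$.

**Case (b).** If $a$ is below a constant $a_0(\kappa)$, we do not switch, and the claim follows from (a). Otherwise put $\lambda=a/3$ and
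$$\psi(z)=\operatorname{sgn}(z)\min\{|z|,(2\lambda-|z|)_+\}.$$
This score is $1$-Lipschitz. Hence $m$ is $1$-Lipschitz and (S3) holds with $\nu=Cr$.

For $|t|\le1$ we have $|m(t)-t|\le2|t|\,\mathbb P(|\xi_1|>\lambda-1)$. This gives (S1) with $\tau=1$ when $a_0$ is large. Moreover,
$$|\psi(z)-z|\le2(|z|-\lambda)_+,\qquad|\psi(x+z)|\le(|z|-\lambda)_+\quad(|x|\ge a).$$
Since $\mathbb E\xi_1=0$, (S2) holds with $b=3\,\mathbb E(|\xi_1|-\lambda)_+\le Ce^{-a^2/18}$. Condition (11) holds for small $c$, and (12) proves (b).

**Case (c).** If $a\ge\sqrt L$, use (b), because then $e^{-a^2/18}\le e^{-L/36}e^{-a\sqrt L/36}$. Otherwise, for $0<\eta\le1/4$, put
$$\lambda=\eta\sqrt{2L},\qquad\omega=(1-2\eta)\sqrt{2L},\qquad A=(a-1/\lambda)_+,$$
$$F(z)=\frac{\cos(\omega\sqrt{z^2-A^2})}{\cosh(\omega A)},\qquad m(z)=\frac{\sin\lambda z}\lambda F(z),\qquad\psi(t)=\mathbb E\,m(t+\mathrm iW),$$
where $W\sim N(0,1)$.

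The function $F$ is even and entire of exponential type $\omega$, with $F(0)=1$. On the real line $|F|\le1$, and $|F(x)|\le2e^{-\omega A}$ for $|x|\ge A$.

We use the Phragmén–Lindelöf and Bernstein inequalities [Bo]. An entire function $f$ of exponential type at most $\sigma$, bounded by $K$ on $\mathbb R$, satisfies
$$|f(x+\mathrm iy)|\le Ke^{\sigma|y|},\qquad|f'(x+\mathrm iy)|\le\sigma Ke^{\sigma|y|}.$$
Apply them to $m$, with $K=1/\lambda$ and $\sigma=\omega+\lambda$. The score $\psi$ is then well defined, real, odd, and Lipschitz with constant $B=2\eta^{-1}e^{(1-\eta)L}$.

The law of $\xi'+\mathrm iW$ is rotation invariant. The mean value property therefore gives $\bar\psi=m$, consistently with our notation. We check the three conditions.

- We have $|m(t)|\le|t|$ and, using $|F'|\le\omega$, also $|m(t)-t|\le(\lambda+\omega)t^2$. So (S1) holds with $\tau=\tau_*$.
- Let $|x|\ge a$. If $|t|\ge1/\lambda$, then $|m(x+t)|\le|t|$. Otherwise $|x+t|\ge A$. So (S2) holds with $b=2e^{-\omega A}/\lambda$.
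- Lemma 2, applied to $\psi/B$, gives (S3) with $\nu=CBr\sqrt{10+\log B}$.

Using $re^L=er+\varepsilon$, we obtain
$$b\le\frac{C_\eta}{\sqrt L}\,e^{-(1-2\eta)a\sqrt{2L}},\qquad\nu\le\frac{C_\eta}{\sqrt L}\,e^{-\eta L/2}(r+\varepsilon). \tag{13}$$
Take $\eta=1/4$. Then (11) holds for small $c$. Since $a<\sqrt L$, (12) and (13) prove (c). ∎

## 5. Proof of Theorem 2

### 5.1 Upper bounds

For a $j\times u$ standard Gaussian matrix $\Gamma$, with probability at least $1-2e^{-x^2/2}$, all unit vectors $v$ satisfy $\big|\|\Gamma v\|-\sqrt j\big|\le\sqrt u+x$ [Ve]. Centring amounts to replacing $n$ rows by $n-1$.

Take $\kappa=1/16$ and apply a union bound over sets of rows and columns. With probability at least $0.99$, all $u$-sparse unit $v$ satisfy
$$1-Cr\le\|\Pi Xv\|_n\le\|Xv\|_n\le1+Cr,$$
$$\|(Xv)_I\|_n\le C\big(\sqrt{\alpha\log(e/\alpha)}+r\big)\qquad(|I|\le\alpha n,\ \alpha\in\{\varepsilon,\theta\}).$$
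So $X/2$ satisfies (D) for a small absolute $\theta$, and $\bar\varepsilon\le C(r+\varepsilon\sqrt{\log(e/\varepsilon)})$. The upper bounds in (i) and (ii) follow from (3).

For (iii), fix $\eta$ and let $L\to\infty$. By (13), $\sqrt L(b+\nu)\to0$, so (11) eventually holds. After enough iterations, (12) bounds the error by $C_\eta e^{-(1-2\eta)a\sqrt{2L}}$. Here $2L=\log(n/d)+O(1)$, and $\eta$ is arbitrarily small.

### 5.2 Reduction to one dimension

Let $\phi$ be the standard normal density.

**Lemma 4.** There are absolute constants $c_2,c_3>0$ with the following property. Let $(\pi_t)_{t\in\mathbb R}$ be a measurable family of probability measures, with $\pi_t$ supported on $\{t\}\cup\{x:|x-t|\ge a\}$. Suppose every centred Gaussian variable $T$ of variance at most $h^2$ satisfies
$$\mathbb E[1-\pi_T(\{T\})]\le\varepsilon/10,\qquad\mathbb E\,\mathrm{KL}(\pi_T*\phi\,\|\,\pi_0*\phi)\le c_2r^2 .$$
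Then $\mathfrak R(a)\ge c_3h$.

*Proof.* There is a set $\mathcal V$ of $s$-sparse vectors in the unit ball, separated by an absolute constant, with $\log|\mathcal V|\ge\max(c'd,\log16)$. For large $d$ this is the sparse Varshamov–Gilbert bound [Ma, Lemma 4.10]. For bounded $d$, take 16 equally spaced multiples of a coordinate vector.

For $\beta^*\in h\mathcal V$, draw $x_i^\top\beta^*+\gamma_i$ from $\pi_{x_i^\top\beta^*}$, independently given $X$. The divergence of the data from $(N(0,I_p)\otimes(\pi_0*\phi))^{\otimes n}$ is at most $c_2d\le\frac14\log|\mathcal V|$. By Fano's inequality, every rule for identifying $\beta^*$ has average error probability at least $1/2$.

Replace $\gamma$ by $0$ whenever $\|\gamma\|_0>\varepsilon n$. This makes $\gamma$ admissible. By Markov's inequality, it changes each law by at most $1/10$ in total variation. The error probability is still at least $2/5$, which proves the lemma. ∎

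Taking $\pi_t=\delta_t$ gives $\mathfrak R(a)\ge cr$. This proves the lower bound in (ii) for $a>\sqrt L$, since then $\varepsilon e^{-a\sqrt L}\le r$. From now on, assume $a\le\sqrt L$.

### 5.3 Outliers that hide a small shift

Let $\omega\ge1$, $A=a+1/\omega$ and $M\ge2A$. Put
$$E=\{x:A\le|x|\le M\},\qquad N=\lfloor\omega\sqrt{M^2-A^2}\rfloor,\qquad D=2e^{a\omega+2}.$$

**Lemma 5.** There are signed measures $\sigma_1,\dots,\sigma_N$ on $E$, with total variation $\|\sigma_l\|\le\omega^lD/2$, such that $\int P\,d\sigma_l=P^{(l)}(0)/l!$ for every polynomial $P$ of degree at most $N$.

*Proof.* The Bernstein–Walsh inequality [Ra] states that $|P(z)|\le e^{Ng(z)}\max_E|P|$, where $g$ is the Green function of $\mathbb C\setminus E$ with pole at infinity. Pulling back the Green function of the interval $[A^2,M^2]$ under $z\mapsto z^2$ gives
$$\cosh2g(z)=\frac{|z^2-M^2|+|z^2-A^2|}{M^2-A^2}\le1+\frac{2(A^2+|z|^2)}{M^2-A^2}.$$
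Since $\cosh2g\ge1+2g^2$, we get $Ng(z)\le\omega(A+|z|)\le a\omega+2$ for $|z|\le1/\omega$. Cauchy's estimate gives
$$|P^{(l)}(0)|/l!\le\omega^l(D/2)\max_E|P| .$$
The Hahn–Banach and Riesz representation theorems supply $\sigma_l$. ∎

The measure $D^{-1}\sum_l(2\omega)^{-l}|\sigma_l|$ has mass at most $1/2$. Complete it to a probability measure $\mu$ by adding a multiple of the uniform law on $\{A\le|x|\le2M\}$.

Let $\Sigma_t=\sum_lt^l\sigma_l$. Then $\int P\,d\Sigma_t=P(t)-P(0)$ whenever $\deg P\le N$. For $|t|\le1/(2\omega)$,
$$|\Sigma_t|\le2\omega D|t|\,\mu,\qquad|\Sigma_t-t\sigma_1|\le4\omega^2Dt^2\,\mu. \tag{14}$$
Put $q=\varepsilon/20$ and $t_0=q/(2\omega D)$. For $|t|\le t_0$ define
$$\pi_t=(1-q)(\delta_t-\Sigma_t)+q\mu. \tag{15}$$
By (14), this is a probability measure. It has mass $1-q$ at $t$, and the rest lies at distance at least $a$ from $t$. If $M\ge1$, then
$$\int x^l\,d(\pi_t-\pi_0)=0\ \ (l\le N),\qquad\Big|\int x^l\,d(\pi_t-\pi_0)\Big|\le2qM^l\ \ (l>N). \tag{16}$$

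For parts (i) and (ii), take $M=K\sqrt L$ and $\omega=10M$, where $K\ge4$ is a large absolute constant. Then $M\ge2A$ and $N\ge e^2M^2$. We use $\mathrm{KL}\le\chi^2$, the bound $\pi_0*\phi\ge\phi/2$, and the identity $\int\phi(y-x)\phi(y-x')/\phi(y)\,dy=e^{xx'}$. For any $\pi_t$ satisfying (16), they give
$$\mathrm{KL}(\pi_t*\phi\|\pi_0*\phi)\le2\sum_{l>N}\frac{4q^2M^{2l}}{l!}\le8q^2\sum_{l>N}e^{-l}\le\varepsilon^2e^{-7K^2L}\le\frac{c_2r^2}2. \tag{17}$$
The last step uses $\varepsilon\le re^L$.

### 5.4 The three lower bounds

**Part (ii).** For $|t|>t_0$, let $\pi_t$ be the translate of $\pi_0$ by $t$. It has the required support and mass $1-q$ at $t$. By convexity, $\mathrm{KL}(\pi_t*\phi\|\pi_0*\phi)\le t^2/2$.

Take $h=t_0/(K\sqrt L)$. For large $K$, every $T$ in Lemma 4 satisfies
$$\mathbb E\,T^21_{|T|>t_0}\le C\varepsilon^2e^{-K^2L/4}\le c_2r^2. \tag{18}$$
By (17), (18) and Lemma 4, $\mathfrak R(a)\ge c_3h\ge c\varepsilon L^{-1}e^{-10Ka\sqrt L}$.

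**Part (i).** When $a=0$, we gain a factor $\sqrt L$ by letting the probability of an outlier grow with $|t|$. Now $D=2e^2$. Put
$$V=\frac{t_0}{2\omega}=\frac q{4\omega^2D},$$
and keep (15) for $|t|\le t_0$.

For $t_0<|t|\le1/(2\omega)$, let
$$\lambda_t=\frac V{V+t^2}\,\delta_t+\frac{t^2}{V+t^2}\,\delta_{-V/t}.$$
This law has mean $0$ and variance $V$, and both atoms lie in $[-1/(2\omega),1/(2\omega)]$. The linear term of $\Sigma_x$ cancels on averaging over $\lambda_t$. So by (14), the measure $\bar\Sigma_t=\int\Sigma_x\,\lambda_t(dx)$ satisfies $|\bar\Sigma_t|\le4\omega^2DV\mu=q\mu$. Therefore
$$\pi_t=(1-q)(\lambda_t-\bar\Sigma_t)+q\mu$$
is a probability measure. It satisfies (16), because $\int|x|^l\,d\lambda_t\le V\le q$ for $l\ge2$.

For $|t|>1/(2\omega)$, put $\pi_t=\pi_0$. In this range $t^2/V\ge1$.

For every real $t$, we now have both (17) and $1-\pi_t(\{t\})\le q+t^2/V$. Take $h=t_0$. Since $q+t_0^2/V=q+q/D\le\varepsilon/10$, Lemma 4 gives
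$$\mathfrak R(0)\ge c_3t_0\ge c\varepsilon/\sqrt L .$$

**Part (iii).** Fix $\eta>0$. Constants may now depend on $\varepsilon,a,\eta$, and $L\to\infty$. Use (15) with
$$M=L,\qquad\omega=(1+2\eta)\sqrt{2L},$$
and put $U=(1+\eta)\sqrt{2L}$. Then $N\asymp L^{3/2}$, and eventually $UM\le\vartheta N$ for a fixed $\vartheta<1$. Choose $\alpha>0$ with $\vartheta\sinh\alpha<\alpha$.

Consider the ellipse with foci $\pm1$ and semiminor axis $\sinh\alpha$. By Bernstein's approximation theorem [Tr, Theorem 8.2], a function analytic and bounded by $H$ inside it is within $2He^{-N\alpha}/(e^\alpha-1)$ of a polynomial of degree $N$ on $[-1,1]$. For $x\mapsto e^{\mathrm i\zeta Mx}$ with real $|\zeta|\le U$, we may take $H=e^{\vartheta N\sinh\alpha}$.

Let $|t|\le t_0$. The measure $\pi_t-\pi_0$ is supported on $[-M,M]$, has total variation at most $2$, and annihilates polynomials of degree at most $N$. Its Fourier transform is therefore $O(e^{-cN})$ on $[-U,U]$. By Plancherel's theorem, $f=(\pi_t-\pi_0)*\phi$ satisfies
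$$\int f^2\le C(e^{-2cN}+e^{-U^2}).$$

The uniform part of $\mu$ has density at least $1/(8M)$, and $A$ stays bounded. Hence $\pi_0*\phi\ge c/M$ on $[-2M,2M]$. For $|y|>2M$,
$$|f(y)|\le2\phi(|y|-M),\qquad(\pi_0*\phi)(y)\ge\frac q8\,\phi(|y|-M).$$
It follows that
$$\mathrm{KL}(\pi_t*\phi\|\pi_0*\phi)\le\int\frac{f^2}{\pi_0*\phi}\le C\big(Le^{-2cN}+Le^{-U^2}+e^{-M^2/2}\big)=o(e^{-2L})=o(r^2).$$

For $|t|>t_0$, use translates as in part (ii), with $h=t_0/(K\sqrt L)$. Then (18) still holds, and Lemma 4 gives
$$\mathfrak R(a)\ge cL^{-1}e^{-(1+2\eta)a\sqrt{2L}} .$$
Since $\eta$ is arbitrary and $2L=\log(n/d)+O(1)$, this proves (iii). ∎
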